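\documentclass[reqno]{amsart}
\usepackage{amssymb, latexsym}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\p}{\varphi}
\newcommand{\ud}{\mathbb D}
\newcommand{\uc}{\mathbb T}
\newcommand{\pdd}{\p:\ud\to\ud}
\newcommand{\thmskp}{\vskip12pt}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Norms of Composition Operators]{Norms and Extremal Non-compactness of Composition Operators with Arbitrary Symbol}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the norm of the composition operator $C_\p$ on the Hardy space for an arbitrary analytic self-map $\p$ of the disk. The
number $\|C_\p\|^2$ exceeds the largest eigenvalue of the Gram matrix of $1,\p,\ldots,\p^N$ by at most $C/N$, where $C$ is explicit and
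depends only on $|\p(0)|$. This rate is optimal. We also give two exact formulas for the norm in terms of the Aleksandrov--Clark measures of $\p$.
These results yield necessary and sufficient conditions for extremal non-compactness with no hypothesis on the symbol, identify the composition operators
that attain their norms, and show that $\|C_\p\|$ is a H\"older continuous function of $\p$.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

Write $\ud$ for the open unit disk, $\uc$ for its boundary, and $m$ for normalized arc length on $\uc$. The Hardy space $H^2$ is the Hilbert space of
analytic functions $f(z)=\sum f_jz^j$ on $\ud$ for which
\[
\|f\|^2=\sum_{j=0}^\infty |f_j|^2=\int_\uc |f|^2\,dm
\]
is finite. Its reproducing kernels are the functions $K_w(z)=(1-\bar wz)^{-1}$.

Every analytic map $\pdd$ induces a composition operator $C_\p f=f\circ\p$, which is bounded on $H^2$ by a 1925 theorem of Littlewood \cite{Lit}. The essential norm
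$\|C_\p\|_e$, the distance from $C_\p$ to the compact operators, has been known for every $\p$ since the work of Shapiro \cite{Sha1}. The norm itself has been found only
for special symbols. So has the answer to the question of when $\|C_\p\|=\|C_\p\|_e$, that is, when $C_\p$ is \emph{extremally non-compact}. Basor and Retsek \cite{BaR} raised this
question for general self-maps and settled it for linear fractional ones.

In this paper we treat both problems for all symbols. Let $\Lambda_N$ be the largest eigenvalue of the matrix
$(\langle\p^j,\p^k\rangle)_{0\le j,k\le N}$, where $\p^j$ denotes the $j$th power. Our first result (Theorem \ref{T:finite}) is that
\[
\Lambda_N\ \le\ \|C_\p\|^2\ \le\ \Lambda_N+\frac{8|\p(0)|}{(N+4)(1-|\p(0)|)^2}
\]
for every $\p$ and every $N$. The finite sections of a general bounded operator may converge as slowly as one likes. For composition operators, compact or not,
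one number fixes in advance the size of a matrix that gives the norm to any prescribed accuracy.

Our second result (Theorem \ref{T:min}) is the exact formula
\[
\|C_\p\|^2=\min_{u\ \mathrm{outer}}\ \esssup_{\alpha\in\uc}\ \frac{1}{|u(\alpha)|^2}\int_\uc|u\circ\p|^2\,d\sigma_\alpha ,
\]
in which the $\sigma_\alpha$ are the Aleksandrov--Clark measures of $\p$. The minimization can be replaced by an explicit recursion (Theorem \ref{T:iterate}). If $u_0=1$ and
$u_{n+1}$ is the outer function with $|u_{n+1}(\alpha)|^2=\int|u_n\circ\p|^2\,d\sigma_\alpha$, then
\[
\|C_\p\|=\lim_{n\to\infty}\|u_n\|_\infty^{1/n}.
\]

Our third result (Theorem \ref{T:main}) characterizes extremal non-compactness. It occurs exactly when $|u_n(0)|=O(\|C_\p\|_e^n)$ and, if $\p$ is not inner, exactly when
$C_\p$ fails to attain its norm. We begin by reviewing earlier work and fixing notation.

\section{Background}\label{S:back}

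Throughout, $\pdd$ is analytic and $a=\p(0)$. The classical estimates are
\begin{equation}\label{E:classical}
\frac{1}{1-|a|^2}\le\|C_\p\|^2\le\frac{1+|a|}{1-|a|}
\end{equation}
(see \cite{CoM}, Corollary 3.7). Nordgren \cite{Nor} showed that inner functions give equality on the right, and Cowen \cite{Cow} found the norm for affine symbols. We shall use
one case of Cowen's formula: for $0<r\le1$,
\begin{equation}\label{E:cowen}
\|C_{r(1+z)/2}\|^2=\frac{2}{1+\sqrt{1-r^2}}\,.
\end{equation}

Appel, Bourdon and Thrall \cite{ABT} showed that the norm cannot always be computed from reproducing kernels. Hammond \cite{Ham} observed that when $\|C_\p\|>\|C_\p\|_e$ the norm is
attained at a zero-free function, and for linear fractional $\p$ he derived a functional equation for it. Bourdon, Fry, Hammond and Spofford \cite{BFHS} turned this
into a scalar equation for the norm, which Basor and Retsek \cite{BaR} recognized as hypergeometric. The method was carried further in \cite{Ham2}, and to certain rational symbols in
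\cite{EJRS}. It depends on a formula for the adjoint of $C_\p$. For general symbols, estimates refining (\ref{E:classical}) may be found in \cite{BrP}. One should not expect an algebraic
formula, since $\|C_{1/(2-z)}\|$ is already transcendental \cite{BFHS}.

Our arguments avoid the adjoint and work with the Poisson kernel
\[
P(z,\alpha)=\frac{1-|z|^2}{|\alpha-z|^2}\qquad(z\in\ud,\ \alpha\in\uc).
\]
We write $P[W]$ for the Poisson integral of $W$. For $\alpha\in\uc$, the \emph{Aleksandrov--Clark measure} $\sigma_\alpha$ is the positive measure on $\uc$ whose Poisson integral
is $P(\p(z),\alpha)$. Its total mass is $P(a,\alpha)$, and its absolutely continuous part has density $(1-|\p|^2)/|\alpha-\p|^2$. Define a measure $\nu$ on the \emph{open} disk by
\[
\nu(E)=m(\{\zeta\in\uc:\p(\zeta)\in E\})\qquad(E\subset\ud).
\]
Thus $\nu=0$ exactly when $\p$ is inner. The mass of the singular part of $\sigma_\alpha$ is
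\begin{equation}\label{E:s}
s(\alpha)=P(a,\alpha)-\int_\ud P(z,\alpha)\,d\nu(z).
\end{equation}
This function is nonnegative, and it is upper semicontinuous by Fatou's lemma, so it has a maximum. Cima and Matheson \cite{CiM} put Shapiro's formula in the following form.

\begin{theorem}\label{T:CM}
For every analytic $\pdd$ we have $\|C_\p\|_e^2=\max_{\alpha\in\uc}s(\alpha)$.
\end{theorem}

Let $B$ denote the backward shift on $H^2$. For $z\in\ud$ and $f\in H^2$ put
\[
Q_zf=\sum_{n\ge1}z^{n-1}B^nf=(I-zB)^{-1}Bf,
\]
so that $(Q_zf)(\zeta)=(f(\zeta)-f(z))/(\zeta-z)$, and put
\begin{equation}\label{E:V}
V_z(f)=P[|f|^2](z)-|f(z)|^2=\int_\uc|f-f(z)|^2P(z,\cdot)\,dm=(1-|z|^2)\|Q_zf\|^2.
\end{equation}
The next lemma is a version of the standard change of variable formula.

\begin{lemma}\label{L:forms}
For all $f\in H^2$,
\begin{align}
\|C_\p f\|^2&=\int_\uc|f|^2P(a,\cdot)\,dm-\int_\ud V_z(f)\,d\nu(z)\label{E:form1}\\
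&=\int_\uc|f|^2s\,dm+\int_\ud|f|^2\,d\nu.\label{E:form2}
\end{align}
\end{lemma}

\noindent\emph{Proof.} Let $f$ be a polynomial and let $h=P[|f|^2]$, which is continuous on $\overline\ud$. Since $h\circ\p$ is bounded and harmonic,
$h(a)=\int h\circ\p\,dm$. On $\uc$, the function $h\circ\p$ equals $|f\circ\p|^2$ where $|\p|=1$, and equals $|f\circ\p|^2+V_{\p}(f)$ where $|\p|<1$. This is
(\ref{E:form1}). By (\ref{E:s}),
\[
\int_\ud P[|f|^2]\,d\nu=\int_\uc|f|^2\,(P(a,\cdot)-s)\,dm
\]
for every $f\in H^2$. This identity converts (\ref{E:form1}) into (\ref{E:form2}). It also shows that each integral in the statement is a bounded quadratic form on $H^2$, so the
formulas extend from polynomials to $H^2$.\qed

\thmskp

Replacing $f$ by its outer factor preserves $|f|$ on $\uc$ and does not decrease it in $\ud$. By (\ref{E:form2}), it therefore does not decrease $\|C_\p f\|$. The same observation and
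the substitution $f\mapsto f^{p/2}$ give the well-known identity $\|C_\p\|_{H^p}^p=\|C_\p\|_{H^2}^2$. Our norm formulas thus apply to every $H^p$, $0<p<\infty$.

\section{Finite Sections}\label{S:finite}

Let $\mathcal P_N$ be the space of polynomials of degree at most $N$. The number $\Lambda_N$ is the squared norm of the restriction of $C_\p$ to $\mathcal P_N$. To compare it with
$\|C_\p\|^2$ we break an arbitrary polynomial into pieces that lie in $\mathcal P_N$. The first term of (\ref{E:form1}) will change only slightly, because its weight is smooth. We know nothing about
the measure $\nu$ in the second term, so we shall arrange that $V_z$ does not increase at \emph{any} point $z$.

The second term is a superharmonically weighted Dirichlet integral in the sense of Aleman \cite{Ale}. Inequalities for such integrals under dilations and Fej\'er means appear in \cite{Sar} and
\cite{MaR}. Those operations lose part of the $H^2$ norm, which we must conserve. We use instead a sliding window on the Taylor coefficients, in the spirit of the localization formula for Schr\"odinger
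operators (\cite{CFKS}, Chapter 3). The shape of the window comes from the Ces\`aro sums of order three. Put
\[
c_n=\binom{n+3}{3}\quad(n\ge0),\qquad c_n=0\quad(n<0).
\]

\begin{lemma}\label{L:cesaro}
Let $n\ge0$ and $E_n(x)=\sum_{j=0}^nc_{n-j}x^j$. Then
\[
|(1-x)E_n(x)|^2\le c_nc_{n+1}\qquad(|x|\le1).
\]
\end{lemma}

\noindent\emph{Proof.} By the maximum principle we may assume that $|x|=1$ and $x\ne1$. Set $y=x/(1-x)$ and $t=|y|=1/|1-x|$. The expressions
$F_k=(1-x)\sum_{j=0}^n\binom{n-j+k}{k}x^j$ satisfy $F_0=1-x^{n+1}$ and, by Pascal's rule, $F_k=\binom{n+k}{k}-yF_{k-1}$. Hence
\[
(1-x)E_n(x)=F_3=R+y^3x^{n+1},\qquad R=c_n-a_1y+a_2y^2-y^3,
\]
where $a_1=\binom{n+2}{2}$ and $a_2=n+1$. Since $y+\bar y=-1$, we have $y^2+\bar y^2=1-2t^2$ and $y^3+\bar y^3=3t^2-1$. Expanding,
\begin{align*}
|R|^2&=c_n(c_n+a_1+a_2+1)+\big[a_1(a_1+a_2+1)-c_n(2a_2+3)\big]t^2\\
&\qquad+(a_2^2+a_2-2a_1)t^4+t^6\\
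&=A^2-2bt^2+t^6,
\end{align*}
where $A=\sqrt{c_nc_{n+1}}$ and $b=\binom{n+4}{4}=\sum_{j=0}^nc_j$. Note that
\[
A=\tfrac16(n+2)(n+3)\sqrt{(n+1)(n+4)},\qquad b/A=\tfrac14\sqrt{(n+1)(n+4)},
\]
so $(b/A)^3\le A$.

If $t\le b/A$, then $t^3\le A$ and $|R|^2\le(A-t^3)^2$. Thus $|F_3|\le|R|+t^3\le A$. If $t>b/A$, the trivial bound $|E_n(x)|\le b$ gives $|F_3|\le b/t<A$.\qed

\thmskp

Now fix $N\ge0$. The window is the unit vector $w(\zeta)=\sum_{j\ge0} w_j\zeta^j$ in $\mathcal P_N$ given by
\[
w_j=c_{N-j}\Big(\sum_{k=0}^Nc_k^2\Big)^{-1/2}.
\]
Set $\gamma_n=\langle B^nw,w\rangle=\sum_jw_jw_{j+n}$.

\begin{lemma}\label{L:gamma}
For all $n\ge0$ we have $0\le1-\gamma_n\le4n/(N+4)$.
\end{lemma}

\noindent\emph{Proof.} The left inequality is Cauchy--Schwarz. The differences $c_k-c_{k-1}$ are nondecreasing in $k$, so
\[
(1-\gamma_n)\sum_{k=0}^Nc_k^2=\sum_{k=0}^Nc_k(c_k-c_{k-n})\le nU_N,\qquad U_N:=\sum_{k=0}^Nc_k(c_k-c_{k-1}).
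\]
With $U_{-1}=0$, we have $U_{k-1}\le c_{k-1}^2\le c_{k-1}c_k$ for $k\ge0$. Since $c_{k-1}=kc_k/(k+3)$,
\[
(k+4)U_k-(k+3)U_{k-1}=U_{k-1}+(k+4)c_k(c_k-c_{k-1})\le\frac{k+3(k+4)}{k+3}\,c_k^2=4c_k^2.
\]
Summing over $0\le k\le N$ gives $(N+4)U_N\le4\sum_{k=0}^N c_k^2$.\qed

\begin{lemma}\label{L:pieces}
For every polynomial $f$ there are finitely many $g_k\in\mathcal P_N$ such that
\begin{align}
\sum_k\langle B^ng_k,g_k\rangle&=\gamma_n\langle B^nf,f\rangle\qquad(n\ge0),\label{E:pieces1}\\
\sum_kV_z(g_k)&\le V_z(f)\qquad(z\in\ud).\label{E:pieces2}
\end{align}
\end{lemma}

\noindent\emph{Proof.} Let $U:H^2\otimes H^2\to\bigoplus_{k\in\mathbb Z}H^2$ be the unitary operator that sends $\zeta^i\otimes\zeta^j$ to the vector $\zeta^{\min(i,j)}$ in the
summand of index $i-j$. It carries $B\otimes B$ to $\bigoplus B$. Define $(g_k)=U(f\otimes w)$. Explicitly, for $k\ge0$,
\[
g_k(\zeta)=\sum_{j\ge0}f_{j+k}w_j\zeta^j,\qquad g_{-k}(\zeta)=\sum_{j\ge0}f_jw_{j+k}\zeta^j.
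\]
These polynomials lie in $\mathcal P_N$, and only finitely many are nonzero. The left side of (\ref{E:pieces1}) equals $\langle B^nf\otimes B^nw,f\otimes w\rangle$, which is the right side.

Similarly, expanding the second factor in the basis $\zeta^i$,
\[
\sum_k\|Q_zg_k\|^2=\Big\|\sum_{n\ge1}z^{n-1}B^nf\otimes B^nw\Big\|^2=\sum_{i=0}^{N-1}\|h_i(zB)Bf\|^2,
\]
where $h_i(x)=\sum_{j\ge0}w_{i+1+j}x^j$. The polynomial $h_i$ is a multiple of $E_{N-i-1}$, and Lemma \ref{L:cesaro} gives $|(1-x)h_i(x)|^2\le w_iw_{i+1}$ on $\overline\ud$.
Now $Bf=(I-zB)Q_zf$, so von Neumann's inequality for the contraction $zB$ yields
\[
\|h_i(zB)Bf\|^2\le w_iw_{i+1}\|Q_zf\|^2.
\]
Hence $\sum_k\|Q_zg_k\|^2\le\gamma_1\|Q_zf\|^2\le\|Q_zf\|^2$, and (\ref{E:pieces2}) follows from (\ref{E:V}).\qed

\begin{theorem}\label{T:finite}
Let $\pdd$ be analytic, let $N\ge0$, and let $\Lambda_N$ be the largest eigenvalue of $(\langle\p^j,\p^k\rangle)_{0\le j,k\le N}$. Then
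\begin{equation}\label{E:finite}
\Lambda_N\le\|C_\p\|^2\le\Lambda_N+\frac{8|\p(0)|}{(N+4)(1-|\p(0)|)^2}\,.
\end{equation}
The order $1/N$ is optimal: for $\p(z)=(1+z)/2$ and $N\ge1$ we have $\|C_\p\|^2-\Lambda_N\ge2/(4N+3)$.
\end{theorem}

\noindent\emph{Proof.} The left inequality is clear. Let $f$ be a polynomial of norm one, and let the $g_k$ be as in Lemma \ref{L:pieces}. Taking $n=0$ in (\ref{E:pieces1}) gives
$\sum\|g_k\|^2=1$, so $\sum\|C_\p g_k\|^2\le\Lambda_N$. For any $g\in H^2$,
\[
\int_\uc|g|^2P(a,\cdot)\,dm=\|g\|^2+2\Re\sum_{n\ge1}a^n\langle B^ng,g\rangle .
\]
Apply (\ref{E:form1}) to $f$ and to each $g_k$. By Lemmas \ref{L:pieces} and \ref{L:gamma},
\begin{align*}
\|C_\p f\|^2-\sum_k\|C_\p g_k\|^2&\le2\Re\sum_{n\ge1}a^n(1-\gamma_n)\langle B^nf,f\rangle\\
&\le\frac{8}{N+4}\sum_{n\ge1}n|a|^n=\frac{8|a|}{(N+4)(1-|a|)^2}\,.
\end{align*}
Since the polynomials are dense, this proves (\ref{E:finite}).

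Now let $\p(z)=(1+z)/2$, so that $\|C_\p\|^2=2$ by (\ref{E:cowen}). Put $\varepsilon=1/(2N+1)$ and $r=\sqrt{1-\varepsilon^2}$. For $p\in\mathcal P_N$ we have
$C_\p p=C_{r\p}\tilde p$, where $\tilde p(z)=p(z/r)$ has norm at most $r^{-N}\|p\|$. Using (\ref{E:cowen}) again, together with $N\varepsilon(1+\varepsilon)\le1/2$, we find
\[
\Lambda_N\le\frac{2}{(1+\varepsilon)(1-\varepsilon^2)^N}\le\frac{2}{(1+\varepsilon)(1-N\varepsilon^2)}\le\frac{2}{1+\varepsilon/2}=2-\frac{2}{4N+3}\,.
\]
\qed

\thmskp

When $\p(0)=0$ and $N=0$, inequality (\ref{E:finite}) is Littlewood's subordination theorem. For a polynomial symbol, the entries of the Gram matrix are finite sums of products of coefficients of $\p$ and their conjugates.
However, no approximation can certify an exact equality such as $\|C_\p\|=\|C_\p\|_e$. For that purpose we need the formulas of the next section.

\section{Outer Functions and the Norm}\label{S:outer}

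An \emph{outer function} will mean a zero-free analytic function $u$ on $\ud$ such that $\log|u|$ is the Poisson integral of an integrable function. We do not require that $u\in H^2$.
For such $u$ define, for almost every $\alpha\in\uc$,
\begin{equation}\label{E:T}
T[u](\alpha)=s(\alpha)|u(\alpha)|^2+\int_\ud|u(z)|^2P(z,\alpha)\,d\nu(z)\in[0,\infty].
\end{equation}
This is the precise meaning of the integral $\int|u\circ\p|^2\,d\sigma_\alpha$ in the Introduction. The two terms come from the singular part of $\sigma_\alpha$, which lives where $\p=\alpha$, and from
its absolutely continuous part.

Although $T$ is not linear, it is homogeneous and preserves order. We treat it as one treats a positive matrix in the Collatz--Wielandt formula, or a positive kernel in Schur's test and its converse
\cite{Gag}. For measures with compact support in $\ud$, the equation in part (b) of Lemma \ref{L:euler} goes back to Fisher and Micchelli \cite{FiM}. Here there is no compactness, and there may be no extremal function.

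\begin{lemma}\label{L:schur}
If $u$ is outer and $T[u]\le\lambda|u|^2$ a.e., then $\|C_\p\|^2\le\lambda$.
\end{lemma}

\noindent\emph{Proof.} Let $f\in H^2$ be nonzero. Since $\log|f/u|\le P[\log|f/u|]$ in $\ud$, Jensen's inequality gives $|f|^2\le|u|^2P[|f/u|^2]$ there. By (\ref{E:form2}) and Tonelli's theorem,
\[
\|C_\p f\|^2\le\int_\uc|f/u|^2\,T[u]\,dm\le\lambda\|f\|^2.
\]
\qed

\begin{lemma}\label{L:bounded}
Let $\lambda>\|C_\p\|_e^2$ and $\kappa\ge0$. If $u\in H^2$ is outer and $\lambda|u|^2\le\kappa+T[u]$ a.e., then $u$ is bounded.
\end{lemma}

\noindent\emph{Proof.} The continuous functions
\[
s_r(\alpha)=P(a,\alpha)-\int_{|z|\le r}P(z,\alpha)\,d\nu(z)
\]
decrease to $s$ as $r\uparrow1$. By Theorem \ref{T:CM}, the compact sets $\{s_r\ge\lambda\}$ have empty intersection. So we may fix $r<1$ with $\lambda':=\max s_r<\lambda$. For integrable $W\ge0$ put
\[
LW(\alpha)=s(\alpha)W(\alpha)+\int_{r<|z|<1}P[W](z)P(z,\alpha)\,d\nu(z).
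\]
This operator is linear and positive, with $L1=s_r\le\lambda'$ and $\int LW\,dm=\int Ws_r\,dm\le\lambda'\int W\,dm$.

Take $W=|u|^2$ on $\uc$. The part of (\ref{E:T}) coming from $|z|\le r$ is bounded, and $|u|^2\le P[W]$ in $\ud$. Hence $\lambda W\le A+LW$ for some constant $A$. Iteration gives
\[
W\le\frac{A}{\lambda-\lambda'}+\lambda^{-n}L^nW,
\]
and the last term tends to zero in $L^1$.\qed

\thmskp

For $\lambda\ge\|C_\p\|^2$, consider the nonnegative form
\[
q_\lambda(f,g)=\lambda\langle f,g\rangle-\langle C_\p f,C_\p g\rangle,\qquad q_\lambda(f)=q_\lambda(f,f).
\]

\begin{lemma}\label{L:euler}
\emph{(a)} If $\lambda>\|C_\p\|^2$, there are a bounded outer function $u$ with $u(0)=1$ and a constant $\kappa>0$ such that $\lambda|u|^2=\kappa+T[u]$ a.e.

\emph{(b)} If $C_\p$ attains its norm and $\lambda=\|C_\p\|^2$, there is an outer function $u\in H^2$ with $u(0)=1$ such that $\lambda|u|^2=T[u]$ a.e.
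\end{lemma}

\noindent\emph{Proof.} We claim that in both cases $q_\lambda$ attains its minimum $\kappa$ over $\{f\in H^2:f(0)=1\}$ at an outer function $u$. Passing from $f$ to its outer factor $F$ does not
increase $q_\lambda$, and $|F(0)|\ge|f(0)|$. In case (a) the form $q_\lambda$ is an equivalent inner product, so a minimizer $f$ exists and $\kappa>0$. In case (b) let $f$ be a nonzero function with $q_\lambda(f)=0$. In either case
$u=F/F(0)$ is a minimizer, and in case (b) we have $\kappa=0$.

Minimality gives $q_\lambda(z^nu,u)=0$ for $n\ge1$, while $q_\lambda(u,u)=\kappa$. On the other hand, the polarized form of (\ref{E:form2}) and the identity $z^n=\int\alpha^nP(z,\alpha)\,dm(\alpha)$ show that
\[
q_\lambda(z^nu,u)=\int_\uc\alpha^n\big(\lambda|u(\alpha)|^2-T[u](\alpha)\big)\,dm(\alpha)\qquad(n\ge0).
\]
The real integrable function $\lambda|u|^2-T[u]$ therefore has the same Fourier coefficients as the constant $\kappa$. In case (a), $u$ is bounded by Lemma \ref{L:bounded}.\qed

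\thmskp

When $\p$ is not inner we fix $\rho<1$ with $\nu(\{|z|\le\rho\})>0$ and put $\eta=(1-\rho)/(1+\rho)$. Then
\begin{equation}\label{E:eta}
P(z,\alpha)\ge\eta\qquad(|z|\le\rho,\ \alpha\in\uc).
\end{equation}

\begin{theorem}\label{T:min}
For every analytic $\pdd$,
\[
\|C_\p\|^2=\min_{u\ \mathrm{outer}}\ \esssup_{\alpha\in\uc}\frac{T[u](\alpha)}{|u(\alpha)|^2}\,.
\]
The minimum is attained by an outer function whose reciprocal is bounded.
\end{theorem}

\noindent\emph{Proof.} Let $\lambda=\|C_\p\|^2$. By Lemma \ref{L:schur} it suffices to find an outer $u$ with $1/u$ bounded and $T[u]\le\lambda|u|^2$. If $\p$ is inner, then $T[1]=s\le\lambda$ by Theorem \ref{T:CM},
so $u=1$ will do. Assume that $\p$ is not inner, and let $c=\nu(\{|z|\le\rho\})$.

Let $t>\lambda$, and let $u$ be given by Lemma \ref{L:euler}(a) with $t$ in place of $\lambda$. Then $b=\essinf_\uc|u|^2\ge\kappa/t>0$. The function $\log(|u|^2/b)$ is nonnegative and harmonic, with value
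$\log(1/b)$ at the origin. Harnack's inequality gives $|u(z)|^2\ge b^{1-\eta}$ for $|z|\le\rho$. By (\ref{E:eta}),
\[
t|u|^2\ge T[u]\ge c\eta\,b^{1-\eta}\quad\text{a.e.},
\]
and so $b\ge(c\eta/t)^{1/\eta}$.

Choose $t_k\downarrow\lambda$, and let $v_k$ be the reciprocals of the corresponding functions $u$. We have just seen that the $v_k$ are uniformly bounded. After passing to a subsequence, they converge weakly in $H^2$, hence
locally uniformly, to a bounded function $v$. Since $v(0)=1$, Hurwitz's theorem shows that $v$ has no zeros. Fix $r<1$ and put
\[
G_k(\alpha)=\int_{|z|\le r}\frac{P(z,\alpha)}{|v_k(z)|^2}\,d\nu(z),\qquad G(\alpha)=\int_{|z|\le r}\frac{P(z,\alpha)}{|v(z)|^2}\,d\nu(z).
\]
Then $G_k\to G$ uniformly on $\uc$, and $|v_k|^2G_k\le t_k-s$ a.e. For measurable $E\subset\uc$, weak lower semicontinuity gives
\[
\int_E|v|^2G\,dm\le\liminf_k\int_E|v_k|^2G_k\,dm\le\int_E(\lambda-s)\,dm.
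\]
Thus $|v|^2G\le\lambda-s$ a.e. Letting $r\uparrow1$ along a sequence, we obtain
\[
s(\alpha)+|v(\alpha)|^2\int_\ud\frac{P(z,\alpha)}{|v(z)|^2}\,d\nu(z)\le\lambda\quad\text{a.e.}
\]
Let $u$ be the reciprocal of the outer factor of $v$. Then $|u|=1/|v|$ on $\uc$ and $|u|\le1/|v|$ in $\ud$, so $T[u]\le\lambda|u|^2$.\qed

\thmskp

We now remove the unknown function $u$ from the formula. Define outer functions $u_n$, positive at the origin, by
\begin{equation}\label{E:recursion}
u_0=1,\qquad|u_{n+1}|^2=T[u_n]\quad\text{a.e. on }\uc.
\end{equation}
An inequality between the moduli of two outer functions passes from $\uc$ to $\ud$, and hence to their images under $T$. Since $T[1]=P(a,\cdot)$, each $u_n$ is bounded and bounded away from zero, so the recursion
makes sense. The same remark and induction on $n$ give two comparisons, valid in $\ud$ for any outer $u$:
\begin{align}
T[u]\le\lambda|u|^2,\ \ 1/u\in H^\infty&\quad\Longrightarrow\quad|u_n|\le\lambda^{n/2}\,\|1/u\|_\infty|u|,\label{E:above}\\
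T[u]\ge\lambda|u|^2,\ \ u\in H^\infty&\quad\Longrightarrow\quad|u_n|\ge\lambda^{n/2}\,|u|/\|u\|_\infty.\label{E:below}
\end{align}

\begin{theorem}\label{T:iterate}
For every analytic $\pdd$,
\[
\|C_\p\|=\inf_{n\ge1}\|u_n\|_\infty^{1/n}=\lim_{n\to\infty}\|u_n\|_\infty^{1/n}.
\]
\end{theorem}

\noindent\emph{Proof.} Let $u=(u_0u_1\cdots u_{n-1})^{1/n}$. For fixed $\alpha$, formula (\ref{E:T}) is an integral against a positive measure on $\ud\cup\{\alpha\}$. H\"older's inequality therefore gives
\[
T[u]\le\prod_{k=0}^{n-1}T[u_k]^{1/n}=\prod_{k=1}^{n}|u_k|^{2/n}=|u_n|^{2/n}|u|^2.
\]
By Lemma \ref{L:schur}, $\|C_\p\|\le\|u_n\|_\infty^{1/n}$. Conversely, let $\lambda>\|C_\p\|^2$. The function $u$ of Lemma \ref{L:euler}(a) is bounded and has bounded reciprocal, so (\ref{E:above}) shows that
$\limsup\|u_n\|_\infty^{2/n}\le\lambda$.\qed

\thmskp

The first term of this sequence is the classical upper bound in (\ref{E:classical}), because $|u_1|^2=P(a,\cdot)$.

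\section{Extremal Non-compactness}\label{S:noncpt}

Shapiro \cite{Sha2} showed that every inner symbol induces an extremally non-compact operator, and that no other symbol fixing the origin does. When $\p(0)=0$ the norm is attained at the constant functions. The next proposition
shows that this attainment is the obstruction, wherever $\p(0)$ may lie. It is a converse to the observation of Hammond recalled in Section \ref{S:back}.

\begin{proposition}\label{P:attain}
If $\p$ is not inner and $C_\p$ attains its norm, then $\|C_\p\|>\|C_\p\|_e$.
\end{proposition}

\noindent\emph{Proof.} Let $\lambda=\|C_\p\|^2$, and let $u$ be given by Lemma \ref{L:euler}(b). By (\ref{E:eta}),
\[
\lambda|u|^2=T[u]\ge\beta:=\eta\int_{|z|\le\rho}|u|^2\,d\nu>0,
\]
so $1/u$ is bounded. Given $f\in H^2$, put $g=f/u\in H^2$. Then
\[
\lambda\|f\|^2=\int_\uc|g|^2\,T[u]\,dm=\int_\uc|f|^2s\,dm+\int_\ud P[|g|^2]\,|u|^2\,d\nu.
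\]
For $|z|\le\rho$ we have $V_z(g)\ge\eta\|g-g(z)\|^2\ge\eta\|g-g(0)\|^2$. Subtracting (\ref{E:form2}) from the last display, we get
\begin{equation}\label{E:ground}
q_\lambda(f)=\int_\ud V_z(g)\,|u(z)|^2\,d\nu(z)\ge\beta\,\|g-g(0)\|^2.
\end{equation}

Suppose that $\|C_\p\|=\|C_\p\|_e$. By Theorem \ref{T:CM} there is a point $\alpha$ with $s(\alpha)=\lambda$. Take $f=K_{r\alpha}$ with $0<r<1$. Then
\[
(1-r^2)\|f\|^2=1,\qquad(1-r^2)\int_\uc|f|^2P(a,\cdot)\,dm=P(ra,\alpha).
\]
Moreover $Q_zf=r\bar\alpha(1-r\bar\alpha z)^{-1}f$, so
\[
(1-r^2)V_z(f)=\frac{1-|z|^2}{|\alpha/r-z|^2}\le P(z,\alpha).
\]
Combining these facts with (\ref{E:form1}) and (\ref{E:s}),
\[
q_\lambda(K_{r\alpha})\le\frac{1}{1-r^2}\Big(s(\alpha)-P(ra,\alpha)+\int_\ud P(z,\alpha)\,d\nu(z)\Big)=\frac{P(a,\alpha)-P(ra,\alpha)}{1-r^2}\,.
\]
The right side stays bounded as $r\uparrow1$. Since $K_{r\alpha}/u$ has value $1$ at the origin, (\ref{E:ground}) shows that $\|K_{r\alpha}/u\|$ stays bounded too. But
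\[
\|u\|\,\|K_{r\alpha}/u\|\ge\int_\uc|K_{r\alpha}|\,dm\to\infty,
\]
a contradiction.\qed

\thmskp

We can now give the characterization. Recall that $s$ and $u_n$ are defined directly from $\p$ by (\ref{E:s}) and (\ref{E:recursion}).

\begin{theorem}\label{T:main}
Let $\pdd$ be analytic, and let $s^*=\max_\uc s$. The following are equivalent.
\begin{itemize}
\item[(a)] $\|C_\p\|=\|C_\p\|_e$.
\item[(b)] Some outer function $u$ satisfies $T[u]\le s^*|u|^2$ a.e.\ on $\uc$.
\item[(c)] There is a constant $A$ such that $u_n(0)^2\le A(s^*)^n$ for all $n$.
\end{itemize}
If $\p$ is not inner, they are also equivalent to
\begin{itemize}
\item[(d)] $C_\p$ does not attain its norm.
\end{itemize}
When \emph{(a)} fails, $u_n(0)/\|C_\p\|^n$ stays between two positive constants.
\end{theorem}

\noindent\emph{Proof.} By Theorem \ref{T:CM}, $s^*=\|C_\p\|_e^2$, so (a) and (b) are equivalent by Theorem \ref{T:min}. That theorem and (\ref{E:above}) also give $u_n(0)=O(\|C_\p\|^n)$ for every $\p$. In particular, (a) implies (c).

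Suppose that (a) fails. Then $\|C_\p\|^2$ lies in the spectrum of the positive operator $C_\p^*C_\p$ and above its essential spectrum. It is therefore an eigenvalue, and (d) fails. Lemma \ref{L:euler}(b) provides an outer $u$ with $u(0)=1$ and
$T[u]=\|C_\p\|^2|u|^2$, and $u$ is bounded by Lemma \ref{L:bounded}. Now (\ref{E:below}) gives $u_n(0)\ge\|C_\p\|^n/\|u\|_\infty$. This proves the last assertion and shows that (c) fails.

Finally, if $\p$ is not inner, then (a) implies (d) by Proposition \ref{P:attain}.\qed

\thmskp

Every analytic self-map of the disk thus belongs to exactly one of three classes.
\begin{itemize}
\item $\p$ is inner. Then $C_\p$ is extremally non-compact, and it attains its norm if and only if $\p(0)=0$ (see \cite{Sha2} and \cite{KMR}).
\item $\p$ is not inner and $u_n(0)^2=O((s^*)^n)$. Then $\|C_\p\|^2=\|C_\p\|_e^2=s^*$, and the norm is not attained.
\item $u_n(0)^2$ grows at an exponential rate greater than $s^*$. That rate is $\|C_\p\|^2$, and the norm is attained at a function that is invertible in $H^\infty$.
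\end{itemize}

\section{Continuity of the Norm and Fast Maps}\label{S:examples}

The essential norm is not continuous in the symbol, since $r\p\to\p$ uniformly as $r\uparrow1$ and each $C_{r\p}$ is compact. The continuity of the norm was investigated by Pokorny and J.~E. Shapiro \cite{PoS}.
The uniformity in Theorem \ref{T:finite} gives continuity at every symbol, even for the $H^2$ topology, together with a modulus.

\begin{corollary}\label{C:holder}
Let $\p$ and $\psi$ be analytic self-maps of $\ud$ with $|\p(0)|,|\psi(0)|\le R<1$. Then
\[
\big|\,\|C_\p\|-\|C_\psi\|\,\big|\le\frac{6}{(1-R)^2}\,\min\big\{\|\p-\psi\|_\infty^{1/2},\ \|\p-\psi\|^{2/5}\big\}.
\]
The exponent $1/2$ cannot be increased.
\end{corollary}

\noindent\emph{Proof.} We may assume that $\p\ne\psi$. Since $\Lambda_N\ge1$, Theorem \ref{T:finite} gives
\[
0\le\|C_\p\|-\Lambda_N^{1/2}\le\frac{4}{(N+4)(1-R)^2}\,,
\]
and likewise for $\psi$. Hence
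\[
\big|\,\|C_\p\|-\|C_\psi\|\,\big|\le\frac{4}{(N+4)(1-R)^2}+\sup\{\|p\circ\p-p\circ\psi\|:p\in\mathcal P_N,\ \|p\|=1\}.
\]
With $\p_t=t\p+(1-t)\psi$, we have $p\circ\p-p\circ\psi=(\p-\psi)\int_0^1p'\circ\p_t\,dt$. Also $\|p'\|\le N$ and $\|p'\|_\infty\le N^{3/2}$. Applying (\ref{E:classical}) to the self-maps $\p_t$, we see that the supremum is at most
\[
\min\Big\{\Big(\frac{1+R}{1-R}\Big)^{1/2}N\,\|\p-\psi\|_\infty,\ N^{3/2}\|\p-\psi\|\Big\}.
\]
The two estimates follow on taking $N$ to be the integer part of $\|\p-\psi\|_\infty^{-1/2}$ and of $\|\p-\psi\|^{-2/5}$, respectively. For the last assertion, take $\p(z)=(1+z)/2$ and $\psi=r\p$ in (\ref{E:cowen}).\qed

\thmskp

We finish by using condition (b) of Theorem \ref{T:main} to compute some norms in closed form. Basor and Retsek interpreted their extremal linear fractional maps as ``fast'' ones, which approach the circle as quickly as possible.
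The following proposition gives a version of this idea that requires no smoothness.

\begin{proposition}\label{P:fast}
Suppose that $|\p|<1$ a.e.\ on $\uc$ and that
\[
\frac{1+\p}{1-\p}=\lambda\,\frac{1+\theta}{1-\theta}+h,
\]
where $\lambda>0$, $\theta$ is inner with $\theta(0)=0$, and $\Re h\ge0$ in $\ud$. If $|1-\theta|\le\lambda|1-\p|$ a.e.\ on $\uc$, then $\|C_\p\|^2=\|C_\p\|_e^2=\lambda$.
\end{proposition}

\noindent\emph{Proof.} Put $H=(1+\p)/(1-\p)$ and $Z=(1+\theta)/(1-\theta)$. As $\Re Z$ is the Poisson integral of a singular probability measure, $s(1)\ge\lambda$. It therefore suffices to show that
$T[u]\le\lambda|u|^2$ for $u(z)=1/(1-z)$. By (\ref{E:s}), $\int s\,dm=1-\nu(\ud)=0$, so $s=0$ a.e.

Fix $\alpha\ne1$ with $s(\alpha)=0$. Write $(1+\alpha)/(1-\alpha)=it$ and $k=(h-it)/\lambda$. Almost everywhere on $\uc$ the function $Z$ is purely imaginary, and
\[
|1-\alpha|^2P(\p,\alpha)=4\,\Re\frac{1}{H-it}\,,\qquad\frac{4}{|1-\theta|^2}=1-Z^2.
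\]
Consequently
\[
\frac{T[u](\alpha)}{|u(\alpha)|^2}=\int_\uc\frac{|1-\alpha|^2P(\p,\alpha)}{|1-\p|^2}\,dm\le\lambda\int_\uc\Re\frac{1-Z^2}{Z+k}\,dm=\lambda\int_\uc\Re\frac{1+Zk}{Z+k}\,dm.
\]
In $\ud$, the harmonic function
\[
\Re\frac{1+Zk}{Z+k}=\frac{(1+|k|^2)\Re Z+(1+|Z|^2)\Re k}{|Z+k|^2}
\]
is positive, and it equals $1$ at the origin because $Z(0)=1$. By Fatou's lemma, the last integral is at most $1$.\qed

\thmskp

The non-affine, non-automorphic linear fractional self-maps fixing $1$ have the form
\[
\p(z)=1-\frac{q(1+d)(1-z)}{z+d}\qquad(q=\p'(1)>0,\ |d|>1).
\]
By Julia's lemma we may take $\theta(z)=z$ and $\lambda=1/q$. The inequality in Proposition \ref{P:fast} then reads $|z+d|\le|1+d|$ on $\uc$, which holds exactly when $d>1$. These are precisely the extremal maps found in \cite{BaR}.

For examples of a different kind, let $\theta$ be \emph{any} inner function vanishing at the origin, let $g$ be \emph{any} function in the closed unit ball of $H^\infty$, and define $\p$ by
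\[
\frac{1+\p}{1-\p}=3\,\frac{1+\theta}{1-\theta}+1+\frac{(1-\theta)g}{5}\,.
\]
Here $\Re h\ge3/5$, so $\p$ is a self-map with $|\p|<1$ a.e. On $\uc$ write $Z=iy$, and note that $|y|\,|1-\theta|\le2$. Then
\[
|H+1|^2=9y^2+6y\,\Im h+|h+1|^2\le9y^2+\frac{12}{5}+\Big(\frac{12}{5}\Big)^2\le9|Z+1|^2,
\]
which says that $|1-\theta|\le3|1-\p|$. Hence $\|C_\p\|=\|C_\p\|_e=\sqrt3$ for all of these maps.

All of our arguments rest on Lemma \ref{L:forms}, which uses the fact that the $H^2$ norm is an integral over the circle. They do not carry over as they stand to the Bergman space, and we close with the corresponding problem.

\thmskp

\noindent{\emph{Challenge}:} Decide whether the finite sections of a composition operator on the Bergman space give its norm with an error of order $1/N$ that depends only on $|\p(0)|$.

\begin{thebibliography}{99}

\bibitem{Ale} A. Aleman, \emph{The multiplication operator on Hilbert spaces of analytic functions}, Habilitationsschrift, Hagen, 1993.

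\bibitem{ABT} M. J. Appel, P. S. Bourdon and J. J. Thrall, \emph{Norms of composition operators on the Hardy space}, Experiment. Math. \textbf{5} (1996), 111--117.

\bibitem{BaR} E. L. Basor and D. Q. Retsek, \emph{Extremal non-compactness of composition operators with linear fractional symbol}, J. Math. Anal. Appl. \textbf{322} (2006), 749--763; arXiv:math/0507518.

\bibitem{BFHS} P. S. Bourdon, E. E. Fry, C. Hammond and C. H. Spofford, \emph{Norms of linear-fractional composition operators}, Trans. Amer. Math. Soc. \textbf{356} (2004), 2459--2480.

\bibitem{BrP} O. F. Brevig and K.-M. Perfekt, \emph{Norms of composition operators on the $H^2$ space of Dirichlet series}, J. Funct. Anal. \textbf{278} (2020); arXiv:1903.08886.

\bibitem{CiM} J. A. Cima and A. L. Matheson, \emph{Essential norms of composition operators and Aleksandrov measures}, Pacific J. Math. \textbf{179} (1997), 59--64.

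\bibitem{Cow} C. C. Cowen, \emph{Linear fractional composition operators on $H^2$}, Integral Equations Operator Theory \textbf{11} (1988), 151--160.

\bibitem{CoM} C. C. Cowen and B. D. MacCluer, \emph{Composition Operators on Spaces of Analytic Functions}, CRC Press, Boca Raton, 1995.

\bibitem{CFKS} H. L. Cycon, R. G. Froese, W. Kirsch and B. Simon, \emph{Schr\"odinger Operators}, Springer, Berlin, 1987.

\bibitem{EJRS} S. Effinger-Dean, A. Johnson, J. Reed and J. Shapiro, \emph{Norms of composition operators with rational symbol}, J. Math. Anal. Appl. \textbf{324} (2006), 1062--1072.

\bibitem{FiM} S. D. Fisher and C. A. Micchelli, \emph{Optimal sampling of holomorphic functions}, Amer. J. Math. \textbf{106} (1984), 593--609.

\bibitem{Gag} E. Gagliardo, \emph{On integral transformations with positive kernel}, Proc. Amer. Math. Soc. \textbf{16} (1965), 429--434.

\bibitem{Ham} C. Hammond, \emph{On the norm of a composition operator with linear fractional symbol}, Acta Sci. Math. (Szeged) \textbf{69} (2003), 813--829.

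\bibitem{Ham2} C. Hammond, \emph{Zeros of hypergeometric functions and the norm of a composition operator}, Comput. Methods Funct. Theory \textbf{6} (2006), 37--50.

\bibitem{KMR} P. Kumari, P. Muthukumar and A. Rasila, \emph{Applications of reproducing kernels in composition operators}, arXiv:2601.19596.

\bibitem{Lit} J. E. Littlewood, \emph{On inequalities in the theory of functions}, Proc. London Math. Soc. \textbf{23} (1925), 481--519.

\bibitem{MaR} J. Mashreghi and T. Ransford, \emph{Hadamard multipliers on weighted Dirichlet spaces}, Integral Equations Operator Theory \textbf{91} (2019), Paper No. 52.

\bibitem{Nor} E. A. Nordgren, \emph{Composition operators}, Canad. J. Math. \textbf{20} (1968), 442--449.

\bibitem{PoS} D. B. Pokorny and J. E. Shapiro, \emph{Continuity of the norm of a composition operator}, Integral Equations Operator Theory \textbf{45} (2003), 351--358.

\bibitem{Sar} D. Sarason, \emph{Local Dirichlet spaces as de Branges--Rovnyak spaces}, Proc. Amer. Math. Soc. \textbf{125} (1997), 2133--2139.

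\bibitem{Sha1} J. H. Shapiro, \emph{The essential norm of a composition operator}, Ann. of Math. \textbf{125} (1987), 375--404.

\bibitem{Sha2} J. H. Shapiro, \emph{What do composition operators know about inner functions?}, Monatsh. Math. \textbf{130} (2000), 57--70.

\end{thebibliography}

\end{document}
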